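\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{slashed}
\allowdisplaybreaks

\begin{document}

\title{All-order relations and next-to-next-to-leading order QCD corrections\\ for $B_c^*\to J/\psi$ form factors at large recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The seventeen $B_c^*\to J/\psi$ form factors are known at next-to-leading order (NLO) in QCD. We go beyond this order in the hierarchical limit $m_c/m_b\to0$. A helicity selection rule shows that five decay amplitudes receive no hard spectator scattering, and we derive twelve relations among the form factors that hold to all orders in $\alpha_s$. They fix seven form factor ratios through three loops in terms of published matching coefficients. For the four form factors that vanish at tree level, we obtain the complete $\alpha_s^3$ term of $A_3$ and all $\alpha_s^3$ logarithms of $V_5$, $V_6$ and $A_4$. The relations also show that the published NLO results for $A_1$ and $A_2$ lack a finite renormalization of the axial current. Restoring it lowers these two form factors by about $6\%$ at the physical quark masses.
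\end{abstract}

\maketitle

\section{Introduction}

The bottom-charm mesons contain two different heavy quarks, so their weak decays to charmonium can be calculated with non-relativistic QCD (NRQCD) factorization~\cite{BBL}. Among the S-wave transitions, $B_c^*\to J/\psi$ has the richest spin structure. It is described by seventeen (axial-)vector and (axial-)tensor form factors.

For the pseudoscalar $B_c$, one-loop corrections were obtained in Refs.~\cite{BF05,QSY,TXZ}, and next-to-next-to-leading order (NNLO) results have recently appeared~\cite{Shi}. The double logarithms of $m_c/m_b$ in $B_c\to\eta_c$ have been resummed~\cite{BBFHS}. For the vector $B_c^*$ there are light-front quark model predictions~\cite{LFQM} and the NLO calculation of Chang, Tao, Xiao and Zhu~\cite{CTXZ}. The latter gives asymptotic expressions for $m_c\ll m_b$ and lists several one-loop identities among them. To our knowledge, no result beyond NLO exists for this decay.

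For $m_c\ll m_b$ the decay is a heavy-to-light transition at large recoil. The $B\to V$ form factors then obey symmetry relations~\cite{Charles,BF00} and helicity conservation~\cite{BH}. In soft-collinear effective theory (SCET) they factorize into a soft-overlap term and a spectator-scattering term~\cite{BPS,BF03,LN}. The hard coefficients of the first term are known at two~\cite{BBHL} and three loops~\cite{Fael}, and those of the second at one loop~\cite{BKY,BY}. Every leading-power $B\to V$ form factor contains both terms, which limits the accuracy of the relations.

In this paper we show that a polarized $B_c^*$ separates the two terms. Five of its amplitudes are pure soft overlap, and two are pure spectator scattering. (A wrong-helicity amplitude of the second kind was noticed earlier in $B\to K\pi\ell^+\ell^-$~\cite{GP}.) This separation lets us carry the asymptotic results of Ref.~\cite{CTXZ} to higher orders, and it exposes an error in two of the NLO form factors. The loop functions that we use are taken from the cited literature. What is new is the factorization of the $B_c^*$ amplitudes and the results derived from it.

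Section~\ref{sec:def} defines the form factors and polarized amplitudes, and Sec.~\ref{sec:calc} derives their factorization. The all-order relations and NNLO results are given in Sec.~\ref{sec:ana} and evaluated in Sec.~\ref{sec:num}. Section~\ref{sec:sum} is a summary. The Appendix derives the logarithms of the spectator-scattering term.

\section{Definition}\label{sec:def}

Let ${\cal V}_\mu$, ${\cal A}_\mu$, ${\cal T}_\mu$ and ${\cal T}'_\mu$ be the $B_c^*(p,\epsilon)\to J/\psi(p')$ matrix elements of the currents with Dirac matrices $\gamma_\mu$, $\gamma_\mu\gamma_5$, $\sigma_{\mu\nu}q^\nu$ and $\sigma_{\mu\nu}\gamma_5q^\nu$. The meson masses are $M$ and $M'$, $P=p+p'$, $q=p-p'$, and $\epsilon'$ is the complex-conjugated $J/\psi$ polarization. In the conventions of Ref.~\cite{CTXZ},
\begin{align}
{\cal V}_\mu={}&-(\epsilon\cdot\epsilon')(P_\mu V_1-q_\mu V_2)-(\epsilon\cdot q)\epsilon'_\mu V_3+(\epsilon'\cdot q)\epsilon_\mu V_4\nonumber\\
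&+(\epsilon\cdot q)(\epsilon'\cdot q)\Big[\Big(\frac{P_\mu}{M^2-M'^2}-\frac{q_\mu}{q^2}\Big)V_5+\frac{q_\mu}{q^2}V_6\Big],\\
{\cal A}_\mu={}&i\varepsilon_{\mu\nu\alpha\beta}\Big\{\epsilon^\alpha\epsilon'^\beta(P^\nu A_1-q^\nu A_2)
+\frac{P^\alpha q^\beta}{M^2-M'^2}\big[(\epsilon'\cdot q)\epsilon^\nu A_3-(\epsilon\cdot q)\epsilon'^\nu A_4\big]\Big\},\\
\frac{{\cal T}_\mu}{i(M+M')}={}&-(\epsilon\cdot\epsilon')(P_\mu T_1-q_\mu T_2)-(\epsilon\cdot q)\epsilon'_\mu T_3+(\epsilon'\cdot q)\epsilon_\mu T_4\nonumber\\
&+\frac{(\epsilon\cdot q)(\epsilon'\cdot q)}{(M+M')^2}(P_\mu T_5+q_\mu T_6),\\
\frac{{\cal T}'_\mu}{i(M+M')}={}&i\varepsilon_{\mu\nu\alpha\beta}\Big\{\epsilon^\alpha\epsilon'^\beta q^\nu T'_2
-\frac{P^\alpha q^\beta}{(M+M')^2}\big[(\epsilon'\cdot q)\epsilon^\nu T'_3+(\epsilon\cdot q)\epsilon'^\nu T'_4\big]\Big\}.
\end{align}
The condition $q^\mu{\cal T}_\mu=0$ eliminates $T_1$ and $T_5$, which leaves seventeen form factors.

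We work in the $B_c^*$ rest frame, with $p=Mv$ and $v=(n+\bar n)/2$. The $J/\psi$ has energy $E$ and moves along the light-like direction $n=(1,0,0,1)$. We define
\begin{equation}
x=\frac{m_c}{m_b},\quad u=\frac{2E}{M},\quad \ell=\ln\frac{m_c}{2E},\quad
L=-\frac{u\ln u}{1-u},\quad l_2=\ln2,\quad a=\frac{\alpha_s(m_b)}{4\pi}.
\end{equation}
The limit is $x\to0$ at fixed $u$, and the variable $s$ of Ref.~\cite{CTXZ} is then $1/u$. Tensor currents are renormalized in the $\overline{\rm MS}$ scheme at the scale $m_b$. At one loop and $x\to0$ this equals the on-shell scheme of Ref.~\cite{CTXZ}.

We label amplitudes by the transverse (T) or longitudinal (L) polarization of the $B_c^*$ and of the $J/\psi$, in this order:
\begin{align}
{\cal V}^{\rm TT}&=X^V, & {\cal V}^{\rm LT}&=-E\epsilon' g_V, & {\cal V}^{\rm TL}&=E\epsilon\, h_V, & {\cal V}^{\rm LL}&=Y^V,\nonumber\\
{\cal A}^{\rm TT}&=\pm{}^*\!X^A, & {\cal A}^{\rm LT}&=iE\tilde\epsilon' g_A, & {\cal A}^{\rm TL}&=-iE\tilde\epsilon\, h_A, & {\cal A}^{\rm LL}&=0 .
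\end{align}
Here $\tilde\epsilon_\mu=\varepsilon_{\mu\nu03}\epsilon^\nu$, ${}^*n=n$, ${}^*\bar n=-\bar n$, and the sign in ${\cal A}^{\rm TT}$ changes with the helicity. The same definitions apply to ${\cal T}$ and ${\cal T}'$ after division by $i(M+M')$.

We insert $\epsilon_L=(n-\bar n)/2$ and $M'\epsilon'_L=p'=En$, dropping only terms quadratic in $M'$. This gives
\begin{align}
X^V&=PV_1-qV_2,\qquad X^A=PA_1-qA_2,\qquad X^T=ET_2[(1-u)n-\bar n],\qquad X^{T'}=qT_2',\label{eq:X}\\
g_V&=V_3,\qquad g_A=A_1+A_2+\frac2u(A_1-A_2)+uA_4,\nonumber\\
g_T&=T_3,\qquad g_{T'}=\frac{2-u}{u}T_2'+u\frac{M-M'}{M+M'}T_4',\label{eq:g}\\
h_V&=\frac{M}{M'}V_4,\qquad h_A=\frac{M}{M'}(A_1-A_2+uA_3),\nonumber\\
h_T&=\frac{M}{M'}T_4,\qquad h_{T'}=\frac{M}{M'}\Big(T_2'-u\frac{M-M'}{M+M'}T_3'\Big),\label{eq:h}\\
Y^V&=\frac{E}{M'}\Big\{X^V-EnV_3+M\epsilon_LV_4+\frac u2\Big[PV_5+\frac{q}{1-u}(V_6-V_5)\Big]\Big\},\label{eq:YV}\\
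Y^T&=\frac{E}{M'}\Big\{X^T-EnT_3+M\epsilon_LT_4+\frac{ME}{(M+M')^2}(PT_5+qT_6)\Big\}.\label{eq:YT}
\end{align}
The LL amplitudes are parametrized by three functions $\tilde f_{+,0,T}$,
\begin{equation}
Y^V=2E\Big[\tilde f_+n+\frac{\tilde f_0-\tilde f_+}{1-u}\frac qM\Big],\qquad Y^T=E\tilde f_T[(1-u)n-\bar n].
\end{equation}

At leading order (LO), $V_1^{\rm LO}=16\sqrt2\,\pi\alpha_sC_F\Psi_{B_c^*}(0)\Psi_{J/\psi}(0)/(m_b^3x^{3/2}u^2)$ for $x\to0$. We insert the finite-$x$ tree-level form factors of Ref.~\cite{CTXZ} into Eqs.~\eqref{eq:X}--\eqref{eq:YT} and then let $x\to0$. In units of $V_1^{\rm LO}$,
\begin{gather}
V_{1,2}=A_{1,2}=T_2=\frac{T_2'}{u}=1,\qquad g_V=g_A=2,\qquad g_T=g_{T'}=2-\frac u2,\nonumber\\
(h_V,h_A,h_T,h_{T'})=\Big(2,\,1,\,2-\frac u2,\,1+\frac u2\Big),\qquad
(\tilde f_+,\tilde f_0,\tilde f_T)=\Big(1-\frac u2,\,\frac12,\,1\Big).\label{eq:LO}
\end{gather}

\section{Calculation process}\label{sec:calc}

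We describe the decay as a $b\to c$ transition. Charge conjugation and phase conventions only affect the overall sign of each current, which Eq.~\eqref{eq:LO} fixes. As in Refs.~\cite{BF05,BBFHS}, $m_c$ plays the role of the soft scale. We use three established leading-power statements, each valid to all orders in $\alpha_s$~\cite{BPS,BF03,LN,BY}.

(i) A heavy-to-light current matches onto A-type operators $\bar\chi\Gamma h_v$ and B-type operators $\bar\chi A_\perp\Gamma h_v$. Here $\chi$ and $A_\perp$ are the collinear quark and transverse gluon fields, and $h_v$ is the static $b$ field. The coefficients are computed with $m_c=0$, so $\chi$ has the chirality of the QCD charm field. The matrix elements have the same power counting for transverse and longitudinal final mesons.

(ii) B-type matrix elements are convergent convolutions of a jet function with leading-twist light-cone distribution amplitudes (LCDAs). The jet function conserves chirality, so a left-handed $\chi$ does not create a meson of helicity $+1$. This is the statement $\tilde\Xi_\perp=0$ of Ref.~\cite{BY}.

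(iii) The interactions of $h_v$ do not depend on the spin or mass of the $b$ quark.

These statements were formulated for flavor-nonsinglet mesons. Diagrams in which gluons create the $J/\psi$ start at $\alpha_s^3$ and can only modify the matrix elements. A hard operator containing the soft antiquark and a color-singlet gluon system has dimension five or more and is power suppressed. Leading-twist gluon operators have even helicity, so (ii) is also unaffected.

Consider a current with a left-handed charm field; the right-handed one follows by parity. Let $\sigma_b$ and $\sigma_s$ be the $J_z$ of the $b$ quark and of the remaining constituents of the initial meson. By (iii), the $B_c^*$ states with $\lambda=\pm1$ are $|\sigma_b\sigma_s\rangle=|{\pm}{\pm}\rangle$, while
\begin{equation}
|B_c^*,\lambda=0\rangle=\frac{|{+}{-}\rangle+|{-}{+}\rangle}{\sqrt2},\qquad
|B_c\rangle=\frac{|{+}{-}\rangle-|{-}{+}\rangle}{\sqrt2}.\label{eq:states}
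\end{equation}
The operator removes the $b$ quark, and its collinear fields supply a helicity $\eta$. The $J/\psi$ helicity is therefore $\lambda'=\eta+\sigma_s$. An A-type operator has $\eta=-\frac12$. A B-type operator has $\eta=-\frac12\pm1$, that is, $+\frac12$ or $-\frac32$. These two sets are disjoint, so $\sigma_s$ and $\lambda'$ decide which type can contribute. Table~\ref{tab:rule} lists all cases.

\begin{table}[h]
\caption{Operators that contribute for a left-handed charm field. An entry 0 follows from (ii) or from the absence of an operator with $\eta=+\frac32$.}\label{tab:rule}
\begin{tabular}{c|c|c|c}
\hline
$\lambda\to\lambda'$ & $\sigma_s$ & $\eta$ & operator\\ \hline
$-1\to-1$ & $-\frac12$ & $-\frac12$ & A\\
$+1\to0$ & $+\frac12$ & $-\frac12$ & A\\
$-1\to0$ & $-\frac12$ & $+\frac12$ & B\\
$0\to-1$ & $-\frac12,\ +\frac12$ & $-\frac12,\ -\frac32$ & A, B\\
$0\to0$ & $+\frac12,\ -\frac12$ & $-\frac12,\ +\frac12$ & A, B\\
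$+1\to+1$ & $+\frac12$ & $+\frac12$ & 0\\
$0\to+1$ & $-\frac12,\ +\frac12$ & $+\frac32,\ +\frac12$ & 0, 0\\ \hline
\end{tabular}
\end{table}

To normalize the amplitudes we need the A-type currents. In terms of the five standard coefficients~\cite{BY,BBHL},
\begin{align}
\bar c\gamma_\mu b&\to\bar\chi\Big[C_V\gamma_{\perp\mu}+C_{f_+}n_\mu+\frac{C_{f_0}-C_{f_+}}{1-u}\frac{q_\mu}{M}\Big]h_v,\nonumber\\
\bar c\sigma_{\mu\nu}q^\nu b&\to iM\bar\chi\Big[C_{T_1}\gamma_{\perp\mu}+\frac{C_{f_T}}2\big((1-u)n_\mu-\bar n_\mu\big)\Big]h_v .\label{eq:match}
\end{align}
By (iii), parity and $\bar\chi\slashed n=0$, their matrix elements have the form
\begin{equation}
\langle J/\psi|\bar\chi\Gamma h_v|B_c^*\rangle=-\frac E2\,{\rm Tr}\big[{\cal S}\,\slashed n\,\Gamma(1+\slashed v)\slashed\epsilon\big].\label{eq:trace}
\end{equation}
Here ${\cal S}=\xi_\perp\slashed\epsilon'$ for a transverse $J/\psi$ and ${\cal S}=\xi_\parallel$ for a longitudinal one. Replacing $\slashed\epsilon$ by $\gamma_5$ gives the $B_c$ matrix elements, with the same soft-overlap functions $\xi_{\perp,\parallel}$. For $\Gamma=1$ the trace is $2E\xi_\perp$ (TT) or $2E\xi_\parallel$ (LL). For $\Gamma=\gamma_{\perp\mu}$ it is $-2E\xi_\perp\epsilon'_\mu$ (LT) or $2E\xi_\parallel\epsilon_\mu$ (TL).

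We can now read off Table~\ref{tab:rule}. The TT amplitudes are purely A-type. Using $X^V=2EV_1n+(V_1-V_2)q$, we find
\begin{equation}
V_1=C_{f_+}\xi_\perp,\qquad V_1-V_2=u\,\frac{C_{f_0}-C_{f_+}}{1-u}\,\xi_\perp,\qquad T_2=C_{f_T}\xi_\perp.\label{eq:TT}
\end{equation}
The last two rows of the table imply that currents with and without $\gamma_5$ give equal amplitudes for a transverse $J/\psi$, up to signs that do not depend on $\alpha_s$. With the signs taken from Eq.~\eqref{eq:LO},
\begin{equation}
X^V={}^*\!X^A,\qquad X^T={}^*\!X^{T'},\qquad g_V=g_A,\qquad g_T=g_{T'}.\label{eq:hel}
\end{equation}

One of the combinations $h_V\pm h_A$ is purely A-type and the other is purely B-type. The same holds for $h_T\pm h_{T'}$. The two A-type combinations must coincide at LO for all $u$. In Eq.~\eqref{eq:LO} both sums equal 3, while the differences are $1$ and $1-u$. Hence
\begin{equation}
h_V+h_A=4C_V\xi_\parallel,\qquad h_T+h_{T'}=4C_{T_1}\xi_\parallel.\label{eq:TL}
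\end{equation}
Equations~\eqref{eq:TT} and \eqref{eq:TL} are the five amplitudes that are free of spectator scattering.

For $\lambda=0$ the A-type and B-type operators act on different terms of Eq.~\eqref{eq:states}. Their relative sign is therefore opposite for $B_c^*$ and $B_c$. The $B_c\to J/\psi$ form factors are $C_i\xi+C_i^B\star\Xi$, where $\star$ is an integral over the gluon momentum fraction $\tau$ [Eq.~(22) of Ref.~\cite{BY}, with $\xi_\parallel$ and $\Xi_\parallel$ rescaled by $E/M'$]. It follows that
\begin{equation}
\frac{V_3}{2}=C_V\xi_\perp-C_V^B\star\Xi_\perp,\qquad
\frac{T_3}{2}=C_{T_1}\xi_\perp-C_{T_1}^B\star\Xi_\perp,\qquad
\tilde f_i=C_{f_i}\xi_\parallel-C_{f_i}^B\star\Xi_\parallel.\label{eq:mixed}
\end{equation}
As a check, the tree-level coefficients are $C_V^B=0$, $C_{T_1}^B=-1$ and $C^B_{f_+,f_0,f_T}=(1/u-2,\,-1/u,\,1/u)$. All five amplitudes in Eq.~\eqref{eq:mixed} then agree with Eq.~\eqref{eq:LO}, with
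\begin{equation}
\xi_\perp=V_1^{\rm LO},\qquad \xi_\parallel=\tfrac34V_1^{\rm LO},\qquad
\Xi_{\perp,\parallel}=-\tfrac u4V_1^{\rm LO}\,\delta(\tau-\tfrac12).\label{eq:xiLO}
\end{equation}

\section{Analytical results}\label{sec:ana}

Define the ratios of hard coefficients
\begin{equation}
R_0=\frac{C_{f_0}}{C_{f_+}},\qquad R_T=\frac{C_{f_T}}{C_{f_+}},\qquad R_\perp=\frac{C_{T_1}}{C_V},\qquad \rho=\frac{R_0-1}{1-u}.
\end{equation}
Our first result is the following set of twelve relations. They hold to all orders in $\alpha_s$, up to power corrections in $x$:
\begin{align}
V_2&=(1-u\rho)V_1, & A_1&=R_0V_1, & A_2&=(R_0+u\rho)V_1,\nonumber\\
A_3&=\rho V_1, & T_2&=T_3'=R_TV_1, & T_2'&=uR_TV_1,\label{eq:seven}\\[4pt]
V_5&=\frac{V_3-2V_1}{u}, & V_6&=uV_5-2(1-u)A_3, & A_4&=V_5+A_3,\nonumber\\
T_6&=\frac{2T_2-T_3}{u}, & T_4'&=T_2-T_6 .\label{eq:five}
\end{align}

The derivation has four steps. First, Eq.~\eqref{eq:TT} gives $V_2$ and $T_2$. Second, the components of $X^V={}^*\!X^A$ along $\bar n$ and $n$ read
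\begin{equation}
A_2-A_1=V_1-V_2,\qquad (1+u)A_1-(1-u)A_2=(1+u)V_1-(1-u)V_2 .
\end{equation}
They give $A_1$ and $A_2$, while $X^T={}^*\!X^{T'}$ gives $T_2'=uT_2$.

Third, by (i) the amplitudes with a longitudinal $J/\psi$ are not enhanced by $M/M'$. In Eq.~\eqref{eq:h} this requires $V_4,T_4={\cal O}(xV_1)$, $uA_3=A_2-A_1$ and $uT_3'=T_2'$. In Eq.~\eqref{eq:YV} the curly bracket must vanish at leading power. With $P=q+2En$, its components along $n$ and $q$ are
\begin{equation}
2V_1-V_3+uV_5=0,\qquad 2\rho V_1+V_5+\frac{V_6-V_5}{1-u}=0,
\end{equation}
which give $V_5$ and $V_6$. In the same way Eq.~\eqref{eq:YT} gives $T_5+T_6=2T_2$. Together with the transversality condition $T_5=T_3-(1-u)T_6$, this fixes $T_6$.

Fourth, $g_A=g_V$ and $g_{T'}=g_T$ become $2V_1-uA_3+uA_4=V_3$ and $(2-u)T_2+uT_4'=T_3$. These give $A_4$ and $T_4'$ and complete the derivation.

Only five form factors, $V_{1,3,4}$ and $T_{3,4}$, remain independent. By Eq.~\eqref{eq:mixed}, two of them follow from $V_1$ and the standard $B_c\to J/\psi$ form factors:
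\begin{equation}
V_3=4\frac{C_V}{C_{f_+}}V_1-2V^{B_c},\qquad T_3=4\frac{C_{T_1}}{C_{f_+}}V_1-2T_1^{B_c}.\label{eq:sumrule}
\end{equation}

The seven ratios in Eq.~\eqref{eq:seven} contain neither wave functions nor logarithms of $m_c$. Through two loops, Eq.~(58) of Ref.~\cite{BBHL} gives
\begin{align}
R_0&=1+2aC_F(1-L)+a^2J_0(u), & J_0&=C_F\big[C_Fj_1+C_Aj_2+T_F(4j_3+j_4)\big],\nonumber\\
R_T&=1+2aC_FL+a^2J_T(u), & J_T&=C_F\big[C_Fj_5+C_Aj_6+T_F(4j_7+j_8)\big].\label{eq:R}
\end{align}
Here $T_F=1/2$, and $j_{1,\dots,8}(u)$ are the functions given in closed form in that paper. The three-loop coefficients of Ref.~\cite{Fael} extend Eq.~\eqref{eq:seven} by one more order. At $q^2=0$ one has $R_0=1$, so $A_1(0)=V_1(0)$ to all orders. With the value of $J_T(1)$ from Ref.~\cite{BBHL}, for three colors,
\begin{equation}
\frac{T_2(0)}{V_1(0)}=\frac{T'_{2,3}(0)}{V_1(0)}=1+\frac83a+a^2\Big(\frac{8047}{162}-\frac{952\pi^2}{27}+\frac{10\pi^4}{3}+\frac{128\pi^2l_2}{27}-\frac{16\zeta_3}{3}\Big)+{\cal O}(a^3).\label{eq:T2NNLO}
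\end{equation}

We next compare with the one-loop expressions in the appendix of Ref.~\cite{CTXZ}. Ten of the twelve relations are satisfied for all $q^2$. The other two fail by the same constant:
\begin{align}
\frac{A_1}{V_1}\bigg|_{\text{Ref.~\cite{CTXZ}}}&=1+2aC_F(3-L)=R_0+4aC_F,\nonumber\\
\frac{A_2}{V_1}\bigg|_{\text{Ref.~\cite{CTXZ}}}&=1+2aC_F\frac{3-2u-L}{1-u}=R_0+u\rho+4aC_F .
\end{align}
The cause is the treatment of $\gamma_5$. That calculation reads the trace from the current vertex and symmetrizes it, which amounts to Larin's definition $\frac12[\gamma_\mu,\gamma_5]$ of the axial current. In this scheme the axial Ward identity requires the finite factor $Z_5=1-\alpha_sC_F/\pi=1-4aC_F$~\cite{Larin}. Reference~\cite{CTXZ} sets the renormalization constant of the axial current to one, and the mismatch has exactly the size and sign of the missing factor.

Since $Z_5$ does not depend on the quark masses, the correction also applies to the complete NLO results at any $x$:
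\begin{equation}
A_{1,2}^{\rm NLO}=A_{1,2}^{\rm NLO}\Big|_{\text{Ref.~\cite{CTXZ}}}-\frac{\alpha_sC_F}{\pi}A_{1,2}^{\rm LO}.\label{eq:fix}
\end{equation}
The form factors $A_{3,4}$ vanish at LO and are unchanged at this order.

We now turn to the NNLO terms of $A_3$, $V_5$, $V_6$ and $A_4$, which were so far known only at their first nonvanishing order. Write $V_1=V_1^{\rm LO}(1+av_1+\dots)$. At $\mu=m_b$ the result of Ref.~\cite{CTXZ} can be put in the form
\begin{align}
v_1={}&\beta_0\ln\frac{m_b^2}{m_cE}-\frac{10}{9}n_f-C_A\Big[\frac{\ell^2}{2}+\Big(\frac32+2l_2\Big)\ell+2l_2^2+\frac32l_2+\frac{\pi^2}{3}-\frac{67}{9}\Big]\nonumber\\
&+C_F\Big[\ell^2+(10l_2-5)\ell-3\ln u-2{\rm Li}_2(1-u)+7l_2^2+9l_2+\frac{\pi^2}{3}-17\Big],\label{eq:v1}
\end{align}
with $n_f=4$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. Because $\rho$ starts at order $a$, the unknown two-loop term of $V_1$ does not enter $A_3=\rho V_1$ at NNLO. The complete result through $\alpha_s^3$ is
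\begin{equation}
\frac{A_3}{V_1^{\rm LO}}=\frac{2aC_F(1-L)}{1-u}+a^2\,\frac{2C_F(1-L)\,v_1+J_0(u)}{1-u}+{\cal O}(a^3).\label{eq:A3}
\end{equation}
It is regular at $u=1$ because $J_0(1)=0$. It also determines $A_4-V_5$, $V_6-uV_5$, $V_1-V_2$ and $A_2-A_1$ at the same order.

For $V_5$, Eqs.~\eqref{eq:mixed} and \eqref{eq:five} give
\begin{equation}
V_5=\frac2u\Big[\Big(\frac{C_V}{C_{f_+}}-1\Big)V_1-C_V^B\star\Xi_\perp\Big].\label{eq:V5fact}
\end{equation}
Both hard factors start at one loop. They are $C_V/C_{f_+}=1+aC_FL+\dots$ and $C_V^B=a\,{\cal C}(\tau)+\dots$, where, with $\bar\tau=1-\tau$~\cite{BKY,BY},
\begin{align}
{\cal C}(\tau)={}&\frac{C_F}{1-u\tau}\Big[\frac{u\ln u}{1-u}-\frac{\ln u\tau}{1-u\tau}-\frac{\ln\tau}{\bar\tau}-1\Big]\nonumber\\
&+(2C_F-C_A)\Big[\frac{\ln u\tau}{1-u\tau}+\frac{\ln u\bar\tau}{1-u\bar\tau}-\frac{\ln\tau}{u\bar\tau}-\frac{\ln\bar\tau}{u\tau}-\frac{G}{u^2\tau\bar\tau}\Big],\label{eq:C}\\
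G={}&{\rm Li}_2(1-u)-{\rm Li}_2(1-u\tau)-{\rm Li}_2(1-u\bar\tau)+\frac{\pi^2}{6}.\nonumber
\end{align}
At order $a^2$ the two-loop hard coefficients multiply LO matrix elements and do not depend on $m_c$. All logarithms of $m_c$ therefore come from $v_1$ and from the one-loop term of $\Xi_\perp$. The Appendix shows that, for a test function $f$,
\begin{equation}
f\star\Xi_\perp=-\frac u4V_1^{\rm LO}\Big\{f(\tfrac12)+a\big[b_\perp f(\tfrac12)+\ell\,{\cal I}[f]+\text{terms independent of }m_c\big]\Big\},\label{eq:Xi}
\end{equation}
where
\begin{align}
b_\perp&=-C_F\ell^2+\big[4l_2C_A-(6+2l_2)C_F-\beta_0\big]\ell,\qquad
{\cal I}[f]=\int_0^1dt\,K(t)\big[f(t)-f(\tfrac12)\big],\label{eq:bperp}\\
K(t)&=-\frac{C_A+2C_F}{|t-\frac12|}+2C_A\,\theta(\tfrac12-t)+\Big(4C_F-2C_A+\frac{4C_A}{t}\Big)\theta(t-\tfrac12).\label{eq:K}
\end{align}
Inserting Eq.~\eqref{eq:Xi} into Eq.~\eqref{eq:V5fact}, we obtain
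\begin{equation}
\frac{V_5}{V_1^{\rm LO}}=a\Big[\frac{2C_FL}{u}+\frac{{\cal C}(\frac12)}{2}\Big]
+a^2\Big[\frac{2C_FL}{u}v_1+\frac{{\cal C}(\frac12)}{2}b_\perp+\frac{\ell}{2}{\cal I}[{\cal C}]+\kappa(u)\Big]+{\cal O}(a^3).\label{eq:V5}
\end{equation}
The function $\kappa(u)$ is independent of $m_c$. It requires the two-loop term of $C_V^B$, and we do not determine it. Equations~\eqref{eq:five}, \eqref{eq:A3} and \eqref{eq:V5} give all NNLO logarithms of $V_5$, $V_6$ and $A_4$. At $q^2=0$ the remaining integral is
\begin{align}
{\cal I}[{\cal C}]={}&C_F^2\Big(8-8l_2+16l_2^2-\frac{4\pi^2}{3}\Big)+C_FC_A\big(16l_2-24l_2^2\big)\nonumber\\
&+(C_A-2C_F)\Big[C_F\Big(8\zeta_3-\frac{4\pi^2l_2}{3}+\frac{16l_2^3}{3}-8l_2^2\Big)\nonumber\\
&\hspace{2.4cm}+C_A\Big(6\zeta_3-\frac{2\pi^2l_2}{3}-\frac{40l_2^3}{3}+8l_2^2-8l_2+\frac{\pi^2}{3}\Big)\Big].\label{eq:I}
\end{align}

Two comparisons with Ref.~\cite{CTXZ} test these ingredients. First, the order-$a$ term of Eq.~\eqref{eq:V5} equals its $V_5$ for all $u$, after use of ${\rm Li}_2(1-z)+{\rm Li}_2(1-1/z)=-\frac12\ln^2z$. Second, $C_{T_1}/C_{f_+}=1+{\cal O}(a^2)$, so Eqs.~\eqref{eq:mixed} and \eqref{eq:Xi} predict
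\begin{equation}
T_3-2V_1=-\frac u2V_1^{\rm LO}\big[1+a\,(b_\perp+\text{terms independent of }m_c)\big].
\end{equation}
The published $T_3$ and $V_1$ reproduce $b_\perp$ in every color structure.

Finally, we consider the five amplitudes $h_A$, $h_{T'}$ and $\tilde f_{+,0,T}$. They contribute to the decay at leading power. However, they are the ${\cal O}(x)$ remainders of the cancellations in Eqs.~\eqref{eq:h}--\eqref{eq:YT}, so they cannot be obtained by inserting asymptotic form factors there. Factorization supplies them once $\xi_\parallel$ is known.

By (iii), $\xi_\parallel/\xi_\perp$ is independent of $m_b$ at fixed $E$. It is therefore enough to know this ratio at $m_b=2E$, that is, at $q^2=0$. At that point a chiral tensor current couples to only one transverse polarization. Hence $h_T=h_{T'}$, and Eq.~\eqref{eq:TL} gives $h_T=2C_{T_1}\xi_\parallel$. The NLO ratio $T_4(0)/V_1(0)$ of Ref.~\cite{CTXZ} then yields, for every $u$,
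\begin{align}
\frac{\xi_\parallel}{\xi_\perp}=\frac34(1+a\delta),\qquad
\delta={}&C_A\Big[\frac{\ell^2}{6}+\Big(2l_2-\frac12\Big)\ell+2l_2^2-\frac{l_2}{2}-\frac{\pi^2}{9}-\frac23\Big]\nonumber\\
&+C_F\Big[\frac{\ell^2}{3}+\frac43(l_2-1)\ell-\frac43l_2^2+9l_2+\frac{4\pi^2}{9}+\frac53\Big].
\end{align}
With Eq.~\eqref{eq:TL}, the two TL amplitudes at NLO are
\begin{equation}
h_A=3V_1(1+a\delta+aC_FL)-\frac{V_4}{2x},\qquad h_{T'}=3V_1(1+a\delta)-\frac{T_4}{2x}.
\end{equation}
As a check, the purely B-type combinations $h_V-h_A$ and $(h_T-h_{T'})/(1-u)$ must have the same logarithms, with a pure Sudakov double logarithm. Both indeed have the one-loop logarithms $-C_F\ell^2+[2l_2C_A-(6+2l_2)C_F-\beta_0]\ell$. The three LL amplitudes follow from the last formula in Eq.~\eqref{eq:mixed}, which we have tested against an explicit calculation only at LO.

\section{Numerical results}\label{sec:num}

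We evaluate the closed formulas at $q^2=0$, where $\ell=\ln x$, with $C_F=4/3$, $C_A=3$ and $\alpha_s(m_b)=0.215$. Equation~\eqref{eq:T2NNLO} becomes
\begin{equation}
\frac{T_2(0)}{V_1(0)}=1+2.667a+52.40a^2=1+0.046+0.015 ,
\end{equation}
so the NNLO term is one third of the NLO term.

For the form factors that vanish at tree level, the inputs are $v_1=-0.167\ell^2-14.42\ell+2.32$, $b_\perp=-1.333\ell^2-9.864\ell$, ${\cal C}(\frac12)=2.701$ and ${\cal I}[{\cal C}]=-8.026$. The resulting coefficients are listed in Table~\ref{tab:num}. At $x=1.5/4.75$, the NNLO logarithms amount to $26$--$28\%$ of the first nonvanishing asymptotic term.

\begin{table}[h]
\caption{Coefficients in $F(0)/V_1^{\rm LO}=a\,n_1+a^2(n_{22}\ell^2+n_{21}\ell+n_{20})$. The column $n_1$ was known~\cite{CTXZ}. The function $J_0$ is defined in Eq.~\eqref{eq:R}.}\label{tab:num}
\begin{tabular}{c|c|c|c|c}
\hline
$F$ & $n_1$ & $n_{22}$ & $n_{21}$ & $n_{20}$\\ \hline
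$A_3$ & $1.333$ & $-0.222$ & $-19.22$ & $3.09-J_0'(1)$\\
$V_5=V_6$ & $4.017$ & $-2.245$ & $-55.78$ & not determined\\
$A_4$ & $5.350$ & $-2.467$ & $-75.00$ & not determined\\ \hline
\end{tabular}
\end{table}

These numbers describe the leading power in $x$, and power corrections are large at the physical masses. For the form factors in Table~\ref{tab:num}, Ref.~\cite{CTXZ} finds that the asymptotic NLO values are only $8$--$27\%$ of the complete ones. Our NNLO formulas are thus constraints on a future finite-mass calculation rather than phenomenological predictions.

Equation~\eqref{eq:fix}, in contrast, applies directly at the physical masses. At $\mu=7$~GeV and $q^2=0$, Ref.~\cite{CTXZ} quotes LO-to-NLO ratios of $0.586$ for $A_1$ and $0.552$ for $A_2$. With $\alpha_s\simeq0.195$, the two form factors decrease by $4.9\%$ and $4.6\%$. We transfer the NLO coefficients to $\mu=3$~GeV with their $\beta_0\ln\mu^2$ dependence and use $\alpha_s\simeq0.254$. The NLO-to-LO ratios are then about $1.64$ and $1.78$, and the decreases are about $6.6\%$ and $6.0\%$. The NRQCD + Lattice central values of Ref.~\cite{CTXZ} change accordingly:
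\begin{equation}
A_1(0):\ 0.446\to0.42,\qquad A_2(0):\ 0.251\to0.24 .
\end{equation}
Both shifts exceed the quoted scale uncertainties and are roughly $60\%$ of the quoted lattice errors.

\section{Summary}\label{sec:sum}

We have factorized the $B_c^*\to J/\psi$ amplitudes at leading power in $m_c/m_b$ and to all orders in $\alpha_s$. Polarizing the $B_c^*$ fixes the spin of the $b$ quark, and angular momentum conservation then separates soft overlap from spectator scattering. The seventeen form factors reduce to five, and to three if the $B_c\to J/\psi$ form factors are given.

Seven form factor ratios are fixed through three loops. We have obtained the complete $\alpha_s^3$ term of $A_3$, all $\alpha_s^3$ logarithms of $V_5$, $V_6$ and $A_4$, and the one-loop soft-overlap function for a longitudinal $J/\psi$. We have also corrected the NLO results for $A_1$ and $A_2$ at arbitrary quark masses.

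The two-loop terms of $V_{1,3,4}$ and $T_{3,4}$, the function $\kappa(u)$, and the power corrections at NNLO remain to be calculated. Equations~\eqref{eq:seven}, \eqref{eq:five}, \eqref{eq:sumrule}, \eqref{eq:A3} and \eqref{eq:V5} provide analytic tests for such a calculation.

\appendix
\section{One-loop logarithms of the spectator-scattering term}

By (ii), $f\star\Xi_\perp$ is a convolution of three factors. The jet function depends on the scale through $\ln(\mu^2/2E\omega)$, where $\omega$ is the light-cone momentum of the spectator. The two LCDAs, including their decay constants, depend on it through $L_c=\ln(\mu/m_c)$. At LO the LCDAs set $\omega=m_c$ and $\tau=\frac12$.

In units of $a$ times the LO expression, the derivatives with respect to $\ln\mu$ are
\begin{align}
\Xi_\perp:&\quad 4C_F\ln\frac{\mu}{2E}-\gamma_B, & B_c^*\text{ LCDA}:&\quad -4C_FL_c+5C_F,\nonumber\\
J/\psi\text{ LCDA}:&\quad\gamma_\psi, & \text{LO coupling}:&\quad-2\beta_0 .
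\end{align}
The $B_c^*$ entry is the evolution of the first inverse moment times the static decay constant~\cite{LNkernel}. The operators $\gamma_B$ and $\gamma_\psi$ act on $f$. The first is the B-type kernel for helicity $\frac32$~\cite{HBLN,BY}, and the second is the transverse LCDA kernel~\cite{LB} weighted with the LO factor $1/\tau$. With $\bar t=1-t$,
\begin{align}
\gamma_Bf(\tau)={}&\big[-5C_F+2C_A\ln\tau+(4C_F-2C_A)\ln\bar\tau\big]f(\tau)-(4C_F-2C_A)\int_{\bar\tau}^1dt\,\frac{\bar t}{\tau t}f(t)\nonumber\\
&+2C_A\int_0^\tau\frac{dt}{\tau-t}\Big[f(\tau)-\frac t\tau f(t)\Big]+2C_A\int_\tau^1\frac{dt}{t-\tau}\Big[f(\tau)-\frac{\tau\bar t}{t\bar\tau}f(t)\Big],\\
\gamma_\psi f(\tau)={}&C_F\Big(6+\frac{4\ln\tau}{\bar\tau}\Big)f(\tau)
+4C_F\int_0^1dt\Big[\frac{\theta(\tau-t)}{\tau-t}+\frac{\tau\bar t}{t\bar\tau}\frac{\theta(t-\tau)}{t-\tau}\Big]\big[f(t)-f(\tau)\big].
\end{align}

Let $L_J=\ln(\mu^2/2Em_c)$. The one-loop jet function must make up the difference between the four derivatives, so its own derivative is $4C_FL_J-\gamma_B-\gamma_\psi-5C_F+2\beta_0$. Integrating the derivatives of the jet function and of the two LCDAs gives the one-loop logarithms
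\begin{equation}
C_FL_J^2+\tfrac12(2\beta_0-\gamma_B-\gamma_\psi-5C_F)L_J-2C_FL_c^2+(5C_F+\gamma_\psi)L_c .
\end{equation}
Now substitute $L_J=2\ln(\mu/2E)-\ell$ and $L_c=\ln(\mu/2E)-\ell$. The mixed terms cancel, and the part that depends on $m_c$ is
\begin{equation}
-C_F\ell^2+\tfrac12(\gamma_B-\gamma_\psi-5C_F-2\beta_0)\,\ell .
\end{equation}
On a constant function at $\tau=\frac12$, the kernels give $\gamma_B=8l_2C_A-(1+12l_2)C_F$ and $\gamma_\psi=(6-8l_2)C_F$. This yields $b_\perp$. On $f(t)-f(\frac12)$, the operator $\frac12(\gamma_B-\gamma_\psi)$ acts with the weight
\begin{equation}
K(t)=-\frac{2C_At+2C_F}{\frac12-t}\quad(t<\tfrac12),\qquad
K(t)=-\frac{\bar t}{t}\Big[\frac{C_A+2C_F}{t-\frac12}+4C_F-2C_A\Big]\quad(t>\tfrac12).
\end{equation}
Partial fractions turn this into Eq.~\eqref{eq:K}, which establishes Eq.~\eqref{eq:Xi}.

At $u=1$ one has $G=\ln\tau\ln\bar\tau$, and Eq.~\eqref{eq:C} reduces to ${\cal C}=C_Ff_1+(C_A-2C_F)f_2$, with
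\begin{equation}
f_1=-\frac{2}{\bar\tau}\Big(1+\frac{\ln\tau}{\bar\tau}\Big),\qquad f_2=\frac{\ln\tau\ln\bar\tau}{\tau\bar\tau}.
\end{equation}
For $g(t)=f(t)-f(\frac12)$, define
\begin{equation}
I_0=\int_0^1\frac{g\,dt}{|t-\frac12|},\qquad I_-=\int_0^{1/2}g\,dt,\qquad I_+=\int_{1/2}^1g\,dt,\qquad I_1=\int_{1/2}^1\frac{g\,dt}{t}.
\end{equation}
Then ${\cal I}[f]=-(C_A+2C_F)I_0+2C_AI_-+(4C_F-2C_A)I_++4C_AI_1$. The integrals follow by partial fractions and integration by parts from
\begin{equation}
\int f_1\,dt=-\frac{2t\ln t}{\bar t},\qquad
\int_0^{1/2}\frac{\ln t\ln\bar t}{t}dt=\frac{7\zeta_3}{8}-\frac{l_2^3}{3},\qquad
\int_0^1\frac{\ln(1+y)\ln(1-y)}{y}dy=-\frac{5\zeta_3}{8},
\end{equation}
together with $\int_0^1f_2\,dt=2\zeta_3$. The results are
\begin{align}
f_1:\quad&I_0=4-8l_2-8l_2^2+\frac{2\pi^2}{3},\quad I_-=2-2l_2,\quad I_+=4-6l_2,\quad I_1=2+\frac{\pi^2}{6}-8l_2^2,\nonumber\\
f_2:\quad&I_0=-2\zeta_3+\frac{2\pi^2l_2}{3}-\frac{8l_2^3}{3},\quad I_\pm=\zeta_3-2l_2^2,\quad I_1=\zeta_3+\frac{\pi^2}{12}-2l_2+2l_2^2-4l_2^3 .
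\end{align}
Combining them gives Eq.~\eqref{eq:I}.

\end{document}
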